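\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Gb}{\overline{\mathcal G}}
\newcommand{\qa}{\overline A}
\newcommand{\qg}{\overline g}
\newcommand{\LG}{\mathbf G}
\newcommand{\Pf}{\mathcal P}
\newcommand{\hg}{\mathcal{HG}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
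\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Slices in the Space of Generalized Connections\\
for Compact and Non-compact Structure Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fleischhack's slice theorem for the space $\Ab$ of generalized connections is
extended beyond compact structure groups $\LG$, and its conclusion is
strengthened.

First the hoop group is shown to be free. Then, for reductive $\LG$, a necessary
and sufficient condition is given for a gauge orbit to have a reductive stabilizer
and a tubular neighbourhood, and this neighbourhood is determined explicitly. The
condition holds for all closed orbits and for some non-closed ones. For $SL(2,\C)$
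and the Lorentz groups it decides the existence of a slice at every connection.
Afterwards we prove that a Lie group with finitely many components admits slices at
all connections iff its adjoint group is compact. Finally, for compact $\LG$, the
strata having a continuous gauge fixing are classified. In particular, for every
non-abelian $\LG$ the generic stratum needs continuum many local gauge fixings.
\end{abstract}

\section{Introduction}
The configuration space of a gauge theory is a space of orbits, and its local study
begins with a slice theorem. Such a theorem provides a tubular neighbourhood of an
orbit, i.e.\ an invariant open set that retracts equivariantly onto it. For Sobolev
connections this was achieved by Kondracki and Rogulski \cite{KR}; see \cite{DR} for
a general theory in infinite dimensions. In the Ashtekar framework \cite{AL} a
connection is just a homomorphism from the groupoid of paths to the structure group
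$\LG$. For the space $\Ab$ of these generalized connections, Fleischhack \cite{F1}
proved that every gauge orbit has a tubular neighbourhood if $\LG$ is a compact Lie
group, and he deduced a stratification of $\Ab$. Later he showed that the strata are
locally trivial bundles \cite{F3}. There the generic stratum is proved to be
non-trivial for a class of non-abelian groups containing $SU(N)$, and to be covered
by trivializations of full measure.

These results do not describe the slice itself, and they depend on compactness.
However, Ashtekar's original variables have the structure group $SL(2,\C)$, and
generalized connections for non-compact groups have been studied as well \cite{Ok}.
In finite dimensions, compactness can be replaced by properness of the action
\cite{Pa}, or by closedness of the orbit if the group is reductive
\cite{Lu1,Lu2,HS}. At a non-closed orbit with reductive stabilizer there are still
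\'etale slices \cite{AHR}, but these need not embed and so need not give a
retraction.

In the present paper we determine how far the slice theorem on $\Ab$ extends. The
main result, Theorem \ref{main}, concerns reductive $\LG$. It says that an orbit has
a reductive stabilizer and a tubular neighbourhood iff it contains every point that
is reached from it along a split one-parameter group \emph{in both directions}. The
slice is then the product of an open set in an explicit finite-dimensional
representation and a power of $\LG$. For compact $\LG$ the condition is void, and we
get the theorem of \cite{F1} together with a model of the neighbourhood that depends
on the orbit type only. Orbits with non-reductive stabilizer are settled here for
groups of Lorentz type, but not in general.

Several ingredients have predecessors. The splitting of a connection into holonomies
and a gauge part is due to Velhinho \cite{Ve}, and the reduction to finitely many
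holonomies comes from \cite{F1}. Finite sets of paths are known to lie in free
subgroupoids \cite{AL,F2}; we have not found the freeness of the whole groupoid in
the literature. Our condition on orbits is a pointwise relative of the
S-completeness of Alper, Halpern-Leistner and Heinloth \cite{AHH}, and the convexity
argument in the main proof follows the moment map approach to slices \cite{HS}. For
closed orbits, the finite-dimensional part of that proof only recovers a form of
Luna's theorem.

\medskip
The paper is organized as follows. After the preliminaries we construct a free basis
of the path groupoid in Section \ref{s:free}. In Section \ref{s:red} it is used to
reduce the gauge action to the adjoint action on a power of $\LG$. Section
\ref{s:slice} contains the slice theorem and its application to special groups. In
Section \ref{s:groups} we determine the groups for which no orbit has to be
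excluded. Finally, in Section \ref{s:size}, we return to compact groups and ask how
large a tubular neighbourhood can be. This solves the Gribov problem for all strata
and all compact Lie groups.

\section{Preliminaries}
We use the setting of \cite{F1,F2}, except that $\LG$ need not be compact.
\begin{itemize}
\item $\LG$ is a Lie group with unit $\one$ and Lie algebra $\fg$, and $Z(U)$ is the
centralizer of $U\subseteq\LG$. Groups act from the right. For group elements,
matrices and families of these we put $v\circ g:=g^{-1}vg$. If a closed subgroup
$Z\subseteq H$ acts on $S$, then $S\times_ZH$ is the quotient of $S\times H$ by
$(s\circ z,h)\sim(s,zh)$.

\item $M$ is a connected $C^r$-manifold with $\dim M\ge2$ and base point $m$, where
$r\in\{1,2,\dots,\infty,\omega\}$. Paths are piecewise $C^r$; they may or may not be
required to be piecewise immersive. We write $\gamma\simeq\delta$ if $\gamma$ and
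$\delta$ differ by an increasing homeomorphism of $[0,1]$ that is piecewise $C^r$
together with its inverse. An \emph{edge} is an injective path. Only finite paths
are considered, i.e.\ finite products of edges and constant paths up to $\simeq$.
Modulo $\simeq$ and retracings they form the groupoid $\Pf$. The loops at $m$ form
the hoop group $\hg$.

\item $\Ab=\Hom(\Pf,\LG)$ and $\Gb=\LG^M$ carry the topology of pointwise
convergence, and
$h_{\qa\circ\qg}(\gamma)=g_{\gamma(0)}^{-1}h_{\qa}(\gamma)g_{\gamma(1)}$. We regard
$\LG$ as the group of constant gauge transforms. The stabilizer of $\qa$ is
isomorphic to the centralizer $Z(\mathbf H_{\qa})$ of the holonomy group
$\mathbf H_{\qa}=h_{\qa}(\hg)$. The conjugacy class of this centralizer is the
\emph{type} of $\qa$, and the connections of type $t$ form the \emph{stratum}
$\Ab_{=t}$.

\item A \emph{tubular neighbourhood} of an orbit $O$ is an invariant open set
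$U\supseteq O$ with a continuous equivariant retraction $U\to O$.

\item A \emph{hyph} is a finite sequence of edges each of which has, at some point,
a one-sided germ that does not occur in any earlier one, in either orientation. For
compact $\LG$, the induced Haar measure $\mu_0$ is the Radon measure on $\Ab$ for
which the parallel transports along each hyph are independent and Haar distributed
\cite{F2}.

\item A \emph{reductive group} is a Zariski closed subgroup of some $GL(N,\R)$ with
trivial unipotent radical. Examples are all compact Lie groups, all complex
reductive groups and the groups $O(d,1)$. We write $\mathbb M$ for the space of real
$N\times N$ matrices.
\end{itemize}
We need the following standard facts on a reductive group $\LG$
\cite{Mo,BH,Kn}.
\begin{itemize}
\item[(R1)] If $Z\subseteq\LG$ is reductive, there is a scalar product on $\R^N$
making both groups stable under transposition. A group with this property equals
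$\exp(\mathfrak p)K$ and $K\exp(\fa)K$. Here $K$ is its subgroup of orthogonal
matrices, $\mathfrak p$ is the symmetric part of its Lie algebra, and
$\fa\subseteq\mathfrak p$ is maximal abelian.
\item[(R2)] Rational $\LG$-modules are completely reducible, and their orbits are
embedded submanifolds. If $Z\subseteq\LG$ is reductive, then $Z\backslash\LG$ is
equivariantly homeomorphic to a closed orbit in a rational $\LG$-module.
\item[(R3)] Every nilpotent matrix $E\ne0$ in $\fg$ belongs to a \emph{triple}
$(E,P,F)$ in $\fg$, i.e.\ $[P,E]=2E$, $[P,F]=-2F$ and $[E,F]=P$. In a triple, $F$ is
determined by $E$ and $P$.
\end{itemize}

\section{Freeness of the Hoop Group}\label{s:free}
The edges do not generate $\Pf$ freely, since they can be subdivided without end and
may overlap in complicated ways. A basis is obtained by inspecting them one after
another and keeping only what is new.

\begin{theorem}\label{free}
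There is a set $\cB$ of edges such that every map from $\cB$ to a group extends
uniquely to a homomorphism on $\Pf$. Every finite subset of $\cB$, suitably ordered,
is a hyph. The group $\hg$ is free of rank $2^{\aleph_0}$.
\end{theorem}

\begin{proof}
For an edge $e$ let $e[s,t]$ be its part running from $e(s)$ to $e(t)$, traversed
backwards if $s>t$.
\begin{enumerate}
\item Let $\cE$ be a set of edges that is closed under $\simeq$ and under
$e\mapsto e[s,t]$, $s\neq t$. Call a group-valued map $h$ on $\cE$
\emph{consistent} if it respects $\simeq$ and satisfies $h(e^{-1})=h(e)^{-1}$ and
$h(e)=h(e[0,t])\,h(e[t,1])$ for $0<t<1$. Two subdivisions of a parameter interval
have a common refinement. Hence a consistent map extends multiplicatively, without
ambiguity, to all finite products of members of $\cE$ and constant paths. The
extension respects $\simeq$ and sends $\delta\delta^{-1}$ to the unit. So a
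consistent map on all edges defines a homomorphism on $\Pf$.

\item Well-order all edges as $(e_\beta)$. Let $\cE_\beta$ consist of the edges
$e\simeq e_{\beta'}[s,t]$ with $\beta'<\beta$. Write $s\sim_\beta t$ if $s=t$ or if
$e_\beta[s,t]$ is, up to $\simeq$, a finite product of members of $\cE_\beta$. This
is an equivalence relation on $[0,1]$ whose classes are intervals. Pick a point
$t_C$ in each class $C$, with $t_C=0$ if $0\in C$. Let $\cB$ consist of the edges
\[
b_{\beta,C}:=e_\beta[0,t_C]\qquad(0\notin C).
\]

\item $\cB$ generates $\Pf$. Indeed, for $t\in C$ we have
$e_\beta[0,t]=e_\beta[0,t_C]\,e_\beta[t_C,t]$ in $\Pf$, and the last factor is
generated by $\cE_\beta$. Moreover
$e_\beta[s,t]=e_\beta[0,s]^{-1}e_\beta[0,t]$. Transfinite induction gives the claim,
and with it the uniqueness of extensions.

\item Let values $g_{\beta,C}$ be prescribed on $\cB$, and put $g_{\beta,C}=\one$ if
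$0\in C$. Suppose that $h$ is already defined and consistent on $\cE_\beta$. For
$s\sim_\beta t$, step 1 assigns a value $k(s,t)$ to $e_\beta[s,t]$, and
$k(s,t)k(t,t')=k(s,t')$. Define
\[
u(t):=g_{\beta,C}\,k(t_C,t)\quad(t\in C),\qquad
h(e):=u(s)^{-1}u(t)\quad(e\simeq e_\beta[s,t]).
\]
Since $e_\beta$ is injective, $e$ determines $s$ and $t$. If $e\in\cE_\beta$, then
$s\sim_\beta t$ and the new value $k(s,t)$ is the old one. Thus $h$ is consistent on
$\cE_{\beta+1}$, and $h(b_{\beta,C})=g_{\beta,C}$. At limit ordinals we take unions.
This proves the existence of extensions.

\item Order a finite subset of $\cB$ lexicographically by $(\beta,t_C)$. For a
member $b_{\beta,C}$, let $s$ be the parameter $t_{C'}$ of the preceding member with
the same $\beta$, or $s=0$ if there is none. If every one-sided germ of
$e_\beta[s,t_C]$ occurred in $\cE_\beta$, then the classes would be relatively open
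in $[s,t_C]$, forcing $s\sim_\beta t_C$. So one germ does not occur in $\cE_\beta$.
By injectivity it does not occur in $e_\beta[0,s]$ either. Hence we have a hyph.

\item Regard $\cB$ as a connected graph with vertex set $M$, and choose a spanning
tree. Let $\gamma_p$ be the path in the tree from $m$ to $p$, and let $I\subseteq\cB$
be the complement of the tree. The $\gamma_p$ with $p\neq m$ and the loops
\begin{equation}\label{alpha}
\alpha_i:=\gamma_{i(0)}\;i\;\gamma_{i(1)}^{-1}\qquad(i\in I)
\end{equation}
form another free basis of $\Pf$, and the $\alpha_i$ form a free basis of $\hg$.
There are only $2^{\aleph_0}$ paths. On the other hand, we may start the
well-ordering with $2^{\aleph_0}$ edges that have the same two end points and are
otherwise disjoint. They all belong to $\cB$, and the tree contains at most one of
them. Thus $|I|=2^{\aleph_0}$.\qedhere
\end{enumerate}
\end{proof}

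\section{Reducing the Problem to the Adjoint Action}\label{s:red}
Put $X:=\Hom(\hg,\LG)=\LG^I$ and $\Gb_m:=\{\qg\in\Gb\mid g_m=\one\}$. Define
\[
\varphi(\qa):=(h_{\qa}(\alpha_i))_{i\in I}\in X,\qquad
\psi(\qa):=(h_{\qa}(\gamma_p))_{p\in M}\in\Gb_m .
\]
The stabilizer of $\varphi(\qa)$ in $\LG$ is $Z(\mathbf H_{\qa})$.

\begin{proposition}\label{reduce}
\begin{enumerate}
\item The map $(\varphi,\psi):\Ab\to X\times\Gb_m$ is a homeomorphism. It identifies
the $\Gb$-space $\Ab$ with $X\times_{\LG}\Gb$.
\item The gauge orbit of $\qa$ has a tubular neighbourhood iff the $\LG$-orbit of
$\varphi(\qa)$ in $X$ has one.
\item For compact $\LG$, the measure $\varphi_*\mu_0$ is the Haar measure of $\LG^I$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item The map is bijective by Theorem \ref{free}. Its inverse is continuous because
each path is a finite word in the basis. Let $\iota(x)$ be the connection with
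coordinates $(x,\one)$. Then $\qa=\iota(\varphi(\qa))\circ\psi(\qa)$ and
\[
\varphi(\qa\circ\qg)=\varphi(\qa)\circ g_m,\qquad
\psi(\qa\circ\qg)=g_m^{-1}\psi(\qa)\,\qg .
\]
Since $\Gb\cong\LG\times\Gb_m$ as a left $\LG$-space, the map
$[x,\qg]\mapsto\iota(x)\circ\qg$ is the required identification.
\item A retraction $r$ on $U\subseteq X$ yields the retraction
$\qa'\mapsto\iota(r(\varphi(\qa')))\circ\psi(\qa')$ on $\varphi^{-1}(U)$. A
retraction $R$ on $U'\subseteq\Ab$ yields the retraction
$x\mapsto\varphi(R(\iota(x)))$ on $\iota^{-1}(U')$.
\item By the hyph property, the transports along $\cB$ are independent and Haar
distributed. For fixed transports along the tree, \eqref{alpha} only translates the
remaining ones.\qedhere
\end{enumerate}
\end{proof}

For reductive $\LG\subseteq GL(N,\R)$ the orbits are already seen in $n:=N^2$
coordinates.

\begin{lemma}\label{finite}
Let $\LG$ be reductive and $x\in X$. There is a set $J\subseteq I$ with $n$ elements
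such that $x_J:=(x_j)_{j\in J}$ has the same stabilizer $Z$ as $x$. The projection
maps the closure of $x\circ\LG$ in $X$ homeomorphically onto the closure of
$x_J\circ\LG$ in $\mathbb M^J$. In particular, $x\circ\LG\cong Z\backslash\LG$.
\end{lemma}

\begin{proof}
Choose $J$ such that every $x_i$ is a linear combination of the $x_j$, $j\in J$.
These combinations define an equivariant continuous linear map
$\mathbb M^J\to\mathbb M^I$ that sends $x_J$ to $x$ and is inverse to the projection
on the orbits, hence on their closures. Conjugation preserves determinants, so
limits of conjugates of an element of $\LG$ lie in $\LG$. The last statement follows
from (R2).
\end{proof}

\section{Slice Theorem for Reductive Structure Groups}\label{s:slice}
In this section $\LG\subseteq GL(N,\R)$ is reductive.

\begin{definition}
An orbit $O$ in $X$ or in $\LG^n$ is called \textbf{bilaterally closed} iff the
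following holds. Whenever $P\in\fg$ is diagonalizable over $\R$ and $x_+,x_-\in O$
satisfy
\begin{equation}\label{bil}
\lim_{t\to\infty}x_+\circ\exp(tP)\;=\;x_0\;=\;\lim_{t\to\infty}x_-\circ\exp(-tP),
\end{equation}
we have $x_0\in O$. A gauge orbit is bilaterally closed iff its image in $X$ is.
\end{definition}

This notion does not depend on the basis of $\hg$.

\begin{theorem}\label{main}
Let $\qa\in\Ab$, let $Z:=Z(\mathbf H_{\qa})$ have the Lie algebra $\fz$, and let
$\fn_Z$ be the $Z$-module $\fz\oplus\fg^{n-1}$. The following are equivalent.
\begin{enumerate}
\item[(a)] The gauge orbit of $\qa$ is bilaterally closed.
\item[(b)] $Z$ is reductive, and the gauge orbit has a tubular neighbourhood.
\item[(c)] $Z$ is reductive, and for some $Z$-invariant open neighbourhood $D$ of $0$
in $\fn_Z$ there is a $\Gb$-equivariant homeomorphism from
\[
(D\times\LG^I)\times_Z\Gb
\]
onto an open subset of $\Ab$ that maps the orbit of $[(0,\one),\one]$ onto that of
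$\qa$.
\end{enumerate}
For compact $\LG$ these statements hold for every $\qa$, with $D=\fn_Z$.
\end{theorem}

\subsection{The Idea}
If $Z$ is reductive, an invariant complement to the tangent space of the orbit gives
a local diffeomorphism from a twisted product to $\LG^n$. The difficulty is
injectivity: a very large group element might connect two points close to $x$. By
the Cartan decomposition, a sequence of such elements produces a pair of limits as
in \eqref{bil}. If $x_0$ stays in the orbit, these elements belong to $Z$ up to small
factors. Elements of $Z$, in turn, are harmless because the norm is convex along
symmetric one-parameter groups.

Conversely, any pair of limits as in \eqref{bil} can be realized by points that
approach the orbit from outside. A retraction would transport these points into the
orbit, and there such behaviour is impossible unless $x_0$ belongs to it.

\subsection{Degenerations Inside an Orbit}
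In this subsection $O$ is the orbit of some $x\in\LG^n$ with stabilizer $Z$. We write
$a_t:=\exp(tP)$, and \emph{weights} of $P$ are eigenvalues of $\ad P$. A matrix of
weight $\lambda$ satisfies $v\circ a_t=e^{-\lambda t}v$. The first lemma is known in
greater generality \cite{BMRT}; we include a short proof.

\begin{lemma}\label{unip}
Let $P\in\fg$ be diagonalizable over $\R$ and let $x\circ a_t\to x_0\in O$ for
$t\to\infty$. Then $x=x_0\circ\exp Y$, where $Y\in\fg$ has only components of
positive weight.
\end{lemma}

\begin{proof}
The point $x_0$ is fixed by $a_t$. So the Lie algebra of its stabilizer has an
$\ad P$-invariant complement $\mathfrak m$ in $\fg$. The map
$Y\mapsto x_0\circ\exp Y$ is a chart of $O$ near $0\in\mathfrak m$. Hence, for $t$
large, $x\circ a_t=x_0\circ\exp Y_t$ with a unique small $Y_t\in\mathfrak m$, and
$Y_t\to0$. Uniqueness gives $Y_{t+s}=\Ad(a_{-s})Y_t$ for small $s$. Thus
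$Y:=\Ad(a_t)Y_t$ does not depend on $t$. We have $x=x_0\circ\exp Y$ and
$\Ad(a_{-t})Y\to0$.
\end{proof}

\begin{lemma}\label{red}
If $O$ is bilaterally closed, then $Z$ is reductive.
\end{lemma}

\begin{proof}
Let $\fu$ be the Lie algebra of the unipotent radical of $Z$. Assume
$0\ne E\in\fu$ and choose a triple $(E,P,F)$.
\begin{itemize}
\item The entries of $x$ commute with $E$, so they are sums of highest weight
vectors in $\mathbb M$. Therefore $x\circ a_t$ converges to the weight zero
component $x_0$ of $x$, whose entries commute with $E$, $P$ and $F$.
\item The element $w:=\exp(E)\exp(-F)\exp(E)$ fixes $x_0$ and satisfies
$\Ad(w)P=-P$. Hence $(x\circ w)\circ a_{-t}=(x\circ a_t)\circ w\to x_0$. By
assumption $x_0\in O$, and $x=x_0\circ\exp Y$ as in Lemma \ref{unip}.
\item Now $\fu_0:=\Ad(\exp Y)\fu$ is an ideal of nilpotent matrices in the Lie
algebra of the stabilizer of $x_0$, and that algebra contains $P$ and $F$. So $\fu_0$
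contains every weight component of $\Ad(\exp Y)E$. The lowest one is $E$. Thus
$P=[E,F]\in\fu_0$, although $P$ is not nilpotent.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{cartan}
Let $O$ be bilaterally closed. Let $y_k\in\LG^n$ and $g_k\in\LG$ satisfy $y_k\to x$
and $y_k\circ g_k\to x$. Then, along a subsequence, $g_k=u_kz_kv_k$ with $z_k\in Z$
and $u_k,v_k\to\one$.
\end{lemma}

\begin{proof}
\begin{enumerate}
\item By (R1) write $g_k=c_kb_kd_k$ with $b_k=\exp P_k$, $P_k\in\fa$ and
$c_k,d_k\in K$. Passing to a subsequence, we have $c_k\to c$ and $d_k\to d$, and
$\lambda(P_k)$ converges in $[-\infty,\infty]$ for each weight $\lambda$ of $\fa$ on
$\mathbb M$. Let $\fa_0$ be the common kernel of the weights with finite limit. The
component of $P_k$ in a fixed complement of $\fa_0$ converges, and we absorb its
exponential into $d_k$. Now each $\lambda(P_k)$ either vanishes for all $k$ or tends
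to $\pm\infty$. Let $P$ be one of the $P_k$, with $k$ so large that all signs agree
with those of the limits.

\item Put $x_+:=x\circ c$, $x_-:=x\circ d^{-1}$ and $w_k:=y_k\circ c_k$. Then
$w_k\to x_+$ and $w_k\circ b_k\to x_-$. For the weight components this means
\[
(w_k)_\lambda\to(x_+)_\lambda,\qquad
e^{-\lambda(P_k)}(w_k)_\lambda\to(x_-)_\lambda .
\]
So $(x_+)_\lambda=0$ for $\lambda(P)<0$, and $(x_-)_\lambda=0$ for $\lambda(P)>0$,
and the two components agree for $\lambda(P)=0$. Hence \eqref{bil} holds with a
point $x_0$ fixed by all $b_k$. By assumption $x_0\in O$.

\item Lemma \ref{unip}, applied to $P$ and to $-P$, gives $x_\pm=x_0\circ h_\pm$
with $b_k^{-1}h_+b_k\to\one$ and $b_kh_-b_k^{-1}\to\one$. The element
$z_k:=c\,h_+^{-1}b_kh_-\,d$ fixes $x$. Furthermore,
\[
h_+^{-1}b_kh_-=p_k\,b_k\,q_k,\qquad
p_k:=h_+^{-1}(b_kh_-b_k^{-1})h_+,\quad q_k:=b_k^{-1}h_+^{-1}b_k ,
\]
and $p_k,q_k\to\one$. Thus
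$g_k=(c_kp_k^{-1}c^{-1})\,z_k\,(d^{-1}q_k^{-1}d_k)$ is the required
decomposition.\qedhere
\end{enumerate}
\end{proof}

\subsection{The Proof}
\begin{proof}[Proof of Theorem \ref{main}]
Let $x:=\varphi(\qa)$ and choose $J$ as in Lemma \ref{finite}. Steps 1 to 3 show
that (a) implies (c).
\begin{enumerate}
\item \emph{The local model.} The orbit of $x_J$ is bilaterally closed, so $Z$ is
reductive by Lemma \ref{red}. Choose the scalar product according to (R1), and use
the trace norm on $\mathbb M^J$. The map
\[
\sigma:\fg^J\to\LG^J,\qquad\sigma(\xi):=(x_j\exp\xi_j)_{j\in J},
\]
is $Z$-equivariant and is a chart near $0$. In this chart the tangent space of the
orbit is a submodule isomorphic to $\fg/\fz$. Let $\fn$ be an invariant complement.
Since $\fg\cong\fz\oplus\fg/\fz$, complete reducibility gives $\fn\cong\fn_Z$. The
equivariant smooth map
\[
\Phi:\fn\times_Z\LG\to\LG^J,\qquad[\xi,g]\mapsto\sigma(\xi)\circ g,
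\]
is a local diffeomorphism at $o:=[0,\one]$. Let $D_\eps$ be the union of the
$Z$-translates of the open $\eps$-ball in $\fn$. By equivariance, $\Phi$ is a local
diffeomorphism on all of $D_{\eps_0}\times_Z\LG$ for some $\eps_0>0$. Fix an open
neighbourhood $\Omega$ of $o$ in this set on which $\Phi$ is injective.

\item \emph{$\Phi$ is injective on $D_\eps\times_Z\LG$ for small $\eps$.} Otherwise
there are $\xi_k,\eta_k\to0$ in $\fn$ and $g_k\in\LG$ with
\[
\sigma(\xi_k)\circ g_k=\sigma(\eta_k),\qquad[\xi_k,g_k]\ne[\eta_k,\one].
\]
Write $g_k=u_kz_kv_k$ as in Lemma \ref{cartan}, and $z_k=\exp(S_k)\kappa_k$ with
$S_k\in\fz$ symmetric and $\kappa_k\in Z$ orthogonal. Put
$w_k:=\sigma(\xi_k)\circ u_k$. The function
\[
t\mapsto\|w_k\circ\exp(tS_k)-x_J\|^2=\|(w_k-x_J)\circ\exp(tS_k)\|^2
\]
is a sum of exponentials with non-negative coefficients, hence convex. Its values at
$t=0$ and $t=1$ tend to $0$, since $w_k\to x_J$ and $w_k\circ z_k\to x_J$. So the
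curves $w_k\circ\exp(tS_k)$, $0\le t\le1$, converge uniformly to $x_J$. For large
$k$ they lie in $\Phi(\Omega)$.

Each of these curves has the lift $[\xi_k,u_k\exp(tS_k)]$ in
$D_{\eps_0}\times_Z\LG$, which starts in $\Omega$. Lifts under a local homeomorphism
of manifolds are unique, so this is the lift given by $(\Phi|_\Omega)^{-1}$. Hence
$[\xi_k,u_k\exp S_k]\to o$. The $\kappa_k$ lie in a compact group fixing $o$, and
$v_k\to\one$. Therefore $[\xi_k,g_k]\to o$. For large $k$ we now have two different
points of $\Omega$ with the same image, a contradiction.

\item \emph{The remaining coordinates.} Let $D:=D_\eps$ and $I':=I\setminus J$.
Consider
\begin{equation}\label{model}
(D\times\LG^{I'})\times_Z\LG\to X,\qquad
[(\xi,y),g]\mapsto\bigl(\sigma(\xi),(x_iy_i)_{i\in I'}\bigr)\circ g .
\end{equation}
Left translation by $(x_i)_{i\in I'}$ is a $Z$-equivariant homeomorphism of
$\LG^{I'}$. The map $[(\xi,y),g]\mapsto([\xi,g],y\circ g)$ is a homeomorphism onto
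$(D\times_Z\LG)\times\LG^{I'}$. By step 2, \eqref{model} is therefore an equivariant
open embedding. It sends $[(0,\one),\one]$ to $x$. Identify $I'$ with $I$ and form
the twisted product of both sides with $\Gb$. By Proposition \ref{reduce} we obtain
(c).

\item \emph{(c) implies (b).} The point $(0,\one)$ is fixed by $Z$. So
$[s,\qg]\mapsto[(0,\one),\qg]$ is an equivariant retraction.

\item \emph{(b) implies (a).} Let $r:U\to O$ be a tubular neighbourhood of
$O:=x\circ\LG$ in $X$, and assume \eqref{bil}. Using the multiplication of the group
$X=\LG^I$, put
\[
y_t:=x_+\cdot x_0^{-1}\cdot(x_-\circ a_{-t}).
\]
Then $y_t\to x_+$ and $y_t\circ a_t=(x_+\circ a_t)\cdot x_0^{-1}\cdot x_-\to x_-$.
Consequently $r(y_t)\to x_+$ and $r(y_t)\circ a_t\to x_-$ in $O$.

By (R2) and Lemma \ref{finite} there is an equivariant homeomorphism $\rho$ of $O$
onto a closed subset of a rational module. There $P$ acts diagonalizably with real
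eigenvalues. Both $\rho(r(y_t))$ and $\rho(r(y_t))\circ a_t$ converge, so the limit
$\rho(x_+)$ of the former has no component in an expanding eigenspace. Hence
$\rho(x_+)\circ a_t$ converges, necessarily in $\rho(O)$. This means that
$x_+\circ a_t$ converges in $O$, i.e.\ $x_0\in O$.

\item \emph{The compact case.} Here $P=0$ is the only element of $\fg$ that is
diagonalizable over $\R$, so (a) holds. Moreover $D_\eps$ is a ball, which a radial
rescaling maps equivariantly onto $\fn$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Consequences}
\begin{corollary}
Every closed gauge orbit has a tubular neighbourhood as in (c). So does the orbit of
every connection in an open dense subset of $\Ab$.
\end{corollary}

\begin{proof}
Closed orbits are bilaterally closed. Next, the $x\in X$ whose entries span the
linear hull $W$ of $\LG$ form an invariant open dense set. If $x_+$ is in this set
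and $x_+\circ a_t$ converges, then $W$ has only non-negative weights. Its vectors of
positive weight are then in the radical of the form $\tr(vw)$ on $W$. This form is
non-degenerate, since $W$ is stable under transposition. So all weights on $W$
vanish, and $x_0=x_+$.
\end{proof}

\begin{corollary}\label{GL}
For $\LG=GL(d,\C)$ or $SL(d,\C)$, every gauge orbit with reductive stabilizer has a
tubular neighbourhood.
\end{corollary}

\begin{proof}
Let $\mathcal C$ be the algebra of complex matrices commuting with all holonomies.
Since $\one+\operatorname{rad}\mathcal C$ is a normal unipotent subgroup of $Z$, this
algebra is semisimple. Given \eqref{bil}, regard $x_\pm$ and $x_0$ as modules
$V_\pm$ and $V_0$ over the free algebra on $I$, all on the space $\C^d$. We show
$V_0\cong V_+$ by induction on the number of eigenvalues of $P$.

The eigenspace $Q$ of the lowest eigenvalue is a summand of $V_0$. It is a quotient
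of $V_+$, with kernel $V'_+$, and a submodule of $V_-$, with quotient $V'_-$. As
$V_+\cong V_-$, the map $V_+\to Q\to V_-$ can be viewed as an element
$f\in\mathcal C$. By semisimplicity $ff'f=f$ for some $f'\in\mathcal C$. So kernel
and image of $f$ are direct summands, and $V_\pm\cong Q\oplus V'_\pm$. The
Krull--Schmidt theorem gives $V'_+\cong V'_-$. The endomorphism algebra of this
module is a corner of $\mathcal C$, hence semisimple, and the induction applies.
Finally, an isomorphism can be scaled to have determinant $1$.
\end{proof}

For groups of Lorentz type no assumption on the stabilizer is needed.

\begin{theorem}\label{lorentz}
Let $\fg\cong\mathfrak{so}(d,1)$ with $d\ge2$. A gauge orbit has a tubular
neighbourhood iff it is bilaterally closed. For $\LG=SL(2,\C)$ this fails precisely
if the holonomy group is non-central and conjugate to a subgroup of
$\bigl\{\pm\bigl(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\bigr)\bigr\}$.
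\end{theorem}

\begin{proof}
Let $r$ be a retraction onto the orbit of $x\in X$. We have to show that $Z$ is
reductive. If it is not, take $\fu$, $(E,P,F)$ and $x_0=(c_i)_{i\in I}$ as in the
first point of the proof of Lemma \ref{red}.
\begin{itemize}
\item The restricted root system of $\fg$ has just two roots. So $P$ has only the
weights $0,\pm2$ on $\fg$, and under the triple $\fg$ is a sum of trivial and adjoint
modules. We have $x_i=c_i\exp Y_i$ with $Y_i\in\fg$ of weight $2$. The element
$Y_i^\eps:=Y_i-\frac\eps2(\ad F)^2Y_i$ commutes with $E+\eps F$. Indeed, it suffices
to check this in the adjoint module, where $E^\eps=E+\eps F$.
\item The points $y^\eps:=(c_i\exp Y_i^\eps)_{i\in I}$ tend to $x$ for $\eps\to0$,
and they are fixed by $\exp\R(E+\eps F)$. So is $r(y^\eps)$. For $\eps>0$ the matrix
$E+\eps F$ is diagonalizable over $\R$. Hence $\fz$ contains such an element
$P'\neq0$, too.
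\item Let $E'\in\fu$ be an eigenvector of $\ad P'$. The centralizer of $P'$ in $\fg$
is $\mathfrak{so}(d-1)\oplus\R P'$ and has no nilpotent element except $0$. So $E'$
is a restricted root vector. After rescaling $P'$, there is a triple $(E',P',F')$.
The holonomies fix $E'$ and $P'$, hence also $F'$ by (R3). Thus
$P'=[E',F']\in\fu$, a contradiction.
\end{itemize}
In $SL(2,\C)$ the subgroups listed are exactly those with non-reductive centralizer.
So the last statement follows from Corollary \ref{GL}.
\end{proof}

\begin{example}\label{ex}
In each case all coordinates of $x$ other than $x_1$ and $x_2$ equal $\one$.
\begin{enumerate}
\item \emph{Closedness is not necessary.} In $SL(2,\C)$ take
$x_1=\operatorname{diag}(2,\frac12)$ and
$x_2=\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$. The stabilizer is
$\{\pm\one\}$, so there is a tubular neighbourhood. But the closure of the orbit
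contains $(x_1,\one)$.
\item \emph{A trivial stabilizer is not sufficient.} In $PGL(2,\C)\cong SO(3,\C)$
take the maps $x_1:z\mapsto z+1$ and $x_2:z\mapsto-z$. The stabilizer is trivial.
Under dilations in opposite directions, $x$ and its conjugate by $z\mapsto1/z$ both
tend to $(\one,x_2)$. This point is not in the orbit, so there is no tubular
neighbourhood.
\item \emph{In higher rank the stabilizer can be non-reductive.} In $GL(3,\C)$ take
$x_1=\operatorname{diag}(1,1,2)$ and $x_2=\one+E_{13}$. The stabilizer has the
unipotent radical $\one+\C E_{12}$. For $y$ near the orbit, let $p$ be the spectral
projection of $y_1$ for its simple eigenvalue near $2$. Then
$r(y):=(\one+p,\ \one+(\one-p)y_2p,\ \one,\dots)$ is an equivariant retraction on
the invariant open set where $(\one-p)y_2p\ne0$.
\end{enumerate}
\end{example}

\section{Structure Groups with Slices at Every Connection}\label{s:groups}
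We now drop the assumption that $\LG$ is reductive or linear.

\begin{theorem}\label{groups}
Let $\LG$ be a Lie group with finitely many components. Every gauge orbit in $\Ab$
has a tubular neighbourhood iff $\Ad(\LG)$ is compact.
\end{theorem}

The obstruction is already visible in a single holonomy.

\begin{lemma}\label{obst}
Assume that every orbit in $X$ has a tubular neighbourhood. Let $E,F\in\fg$ with
$\ad E$ nilpotent. Then for small $\eps$ there are $E_\eps\in\Ad(\LG)E$ with
\[
[E_\eps,E+\eps F]=0,\qquad\lim_{\eps\to0}\ad E_\eps=\ad E .
\]
\end{lemma}

\begin{proof}
Embed $\LG$ in $X$ as one of the factors, and let $r$ be the retraction onto the
orbit of $\exp E$. Write $r(\exp(E+\eps F))=\exp E_\eps$ with
$E_\eps\in\Ad(\LG)E$. By nilpotency, $\ad E_\eps$ is a fixed polynomial (the
truncated logarithm) in $\Ad(\exp E_\eps)$. This gives the convergence. By
equivariance, $\exp E_\eps$ commutes with $\exp\R(E+\eps F)$. So $\Ad(\exp E_\eps)$
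fixes $E+\eps F$, and its logarithm annihilates it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
By Proposition \ref{reduce} we may work in $X$. Let $\fc$ be the center of $\fg$ and
$\LG_0$ the unit component. In steps 1 and 2 we assume that all orbits have tubular
neighbourhoods.
\begin{enumerate}
\item \emph{$\fg/\fc$ is semisimple.} Otherwise the last non-zero term in the
derived series of its radical has a preimage $\mathfrak b\supsetneq\fc$. This is an
$\Ad(\LG)$-invariant ideal with $[\mathfrak b,\mathfrak b]\subseteq\fc$. Let
$E\in\mathfrak b\setminus\fc$, so that $(\ad E)^3=0$, and let $F\in\fg$ be arbitrary.
Lemma \ref{obst} gives $\eps[E_\eps,F]=-[E_\eps,E]\in\fc$, and in the limit
$[E,F]\in\fc$. Hence $\LG_0$ fixes $E$ modulo $\fc$, and $\ad(\Ad(\LG)E)$ is a finite
set. So $\ad E_\eps=\ad E$ for small $\eps$, and $0=[E,E+\eps F]=\eps[E,F]$. Thus
$E\in\fc$, a contradiction.

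\item \emph{$\Ad(\LG)$ is compact.} By step 1, $\fg=\fc\oplus\mathfrak s$ with
$\mathfrak s$ semisimple. If $\mathfrak s$ is not compact, it contains a triple
$(E,P,F)$, spanning a subalgebra $\mathfrak l$. Let $B$ be the Killing form of
$\mathfrak s$ and apply Lemma \ref{obst}. Here $E_\eps\to E$ in $\mathfrak s$. The
nilpotent operator $\ad E_\eps$ commutes with $\ad(E+\eps F)$, so
$B(E_\eps,E+\eps F)=0$.

On the other hand, $\mathfrak s=\mathfrak l\oplus\mathfrak l^\perp$ as an
$\mathfrak l$-module. The $\mathfrak l$-component of $E_\eps$ commutes with
$E+\eps F$, so it equals $c_\eps(E+\eps F)$ with $c_\eps\to1$. Therefore
$B(E_\eps,E+\eps F)=2\eps c_\eps B(E,F)\ne0$ for small $\eps\neq 0$. This
contradiction shows that $\mathfrak s$, and with it $\Ad(\LG)$, is compact.

\item \emph{The converse.} Let $\Ad(\LG)$ be compact. Then $\LG_0$ is the product of
a compact group and a vector group $V$. The finite group $\LG/\LG_0$ acts on $\fc$,
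so by choosing an invariant complement to the compact part we can take $V$ normal in
$\LG$.

Let $x\in X$. Choose a finite $J\subseteq I$ such that the $x_j$, $j\in J$, meet all
components of $\LG$ that contain some $x_i$. Let $Y$ be the component of $\LG^J$
containing $x_J$, and let $\LG_1$ be the open subgroup preserving $Y$. An element
$v\in V$ acts on $Y$ by right multiplication with
$(v-x_j^{-1}vx_j)_{j\in J}\in V^J$. The kernel $V_0$ of this linear map is normal in
$\LG_1$ and commutes with all $x_i$. The group $V/V_0$ acts properly on $Y$. It is
cocompact in $\LG_1/V_0$, so the latter acts properly as well.

In particular, the stabilizer of $x_J$ is compact modulo $V_0$. Descending chains of
compact Lie groups terminate, so we can enlarge $J$, without changing $V_0$, until
$x_J$ and $x$ have the same stabilizer $Z$. For a proper smooth action, every orbit
is embedded and has a tubular neighbourhood \cite{Pa}. Translating such a
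neighbourhood in $Y$ to the other components, we get an invariant open set
$U\subseteq\LG^J$ and an equivariant map $U\to Z\backslash\LG$ sending $x_J$ to $Z$.
Compose it with the projection $X\to\LG^J$ and with the orbit map
$Z\backslash\LG\to x\circ\LG$.\qedhere
\end{enumerate}
\end{proof}

\section{Size of the Tubular Neighbourhoods}\label{s:size}
In this section $\LG$ is a compact Lie group. We fix a type $t=[Z]$ and put
$L:=Z(Z)$, so that $Z(L)=Z$. The normalizer of $Z$ in $\LG$ is denoted by $\Nor(Z)$.

\subsection{Neighbourhoods of Full Measure}
For the generic stratum, trivializations of full measure were found in \cite{F3}.
The next statement holds for all types and retains the explicit model.

\begin{proposition}
Let $\LG$ be connected. Every gauge orbit of type $t$ has a dense tubular
neighbourhood of $\mu_0$-measure $1$ that is equivariantly homeomorphic to
$(\fn_Z\times\LG^I)\times_Z\Gb$.
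\end{proposition}

\begin{proof}
In the proof of Theorem \ref{main}, give $\LG^J$ its bi-invariant metric and choose
$\fn$ orthogonal to the orbit. Then $\Phi$ is the normal exponential map of a compact
submanifold in a compact connected manifold. For such a submanifold, the distance
$c$ to the cut point is a positive continuous function on the unit normal bundle.
The normal vectors that are shorter than $c$ are mapped diffeomorphically onto the
complement of the cut locus, and the cut locus is a closed null set (see, e.g.,
\cite{IT}). By invariance, these vectors form a set $D\times_Z\LG$. The map
$\xi\mapsto\xi/(1-\|\xi\|/c(\xi/\|\xi\|))$ is an equivariant homeomorphism from $D$
onto $\fn$. Now proceed as in step 3 of that proof and use Proposition \ref{reduce}.
\end{proof}

The model also gives the local structure of the strata, for any compact $\LG$.

\begin{corollary}\label{local}
Every point of $\Ab_{=t}/\Gb$ has an open neighbourhood homeomorphic to
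$\R^k\times L^I$, where $k=\dim(Z\cap L)+(n-1)\dim L$. Over this neighbourhood the
stratum is the product with $Z\backslash\Gb$.
\end{corollary}

\begin{proof}
A closed subgroup of $Z$ that is conjugate to $Z$ equals $Z$. So a point
$[s,\qg]$ of the model has type $t$ iff $s$ is fixed by $Z$. The fixed point set of
$Z$ in $\fn_Z\times\LG^I$ is $\R^k\times L^I$.
\end{proof}

\subsection{The Gribov Problem}
A \emph{gauge fixing} over an open set $W\subseteq\Ab_{=t}/\Gb$ is a continuous
section $W\to\Ab_{=t}$. By Corollary \ref{local} gauge fixings exist locally. Since
$X$ has a base of $2^{\aleph_0}$ open sets, that many of them cover the stratum.

\begin{theorem}\label{gribov}
\begin{enumerate}
\item If $\Nor(Z)=Z$, the stratum $\Ab_{=t}$ has a global gauge fixing.
\item If $\Nor(Z)\ne Z$, the space $\Ab_{=t}/\Gb$ is not covered by fewer than
$2^{\aleph_0}$ domains of gauge fixings. Likewise, $\Ab_{=t}$ is not covered by fewer
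than $2^{\aleph_0}$ tubular neighbourhoods of its orbits.
\end{enumerate}
In particular, the second case applies to the generic stratum of every non-abelian
$\LG$.
\end{theorem}

We use a classical property of large products (cf.\ \cite{RS}).

\begin{lemma}\label{count}
Let $f$ be a continuous map from an open set $U\subseteq L^I$ to a compact metric
space. Then there is a countable $J\subseteq I$ such that $f(x)=f(x')$ whenever
$x,x'\in U$ agree on $J$.
\end{lemma}

\begin{proof}
For each member $B$ of a countable base of the target, choose a maximal disjoint
family of basic open boxes in $f^{-1}(B)$. It is countable, since boxes have positive
Haar measure. Its union $U_B$ is dense in $f^{-1}(B)$. Let $J$ collect the
coordinates restricted by any of these boxes. Let $x,x'\in U$ agree on $J$, and let
$f(x)\in B$. Then $x$ lies in the closure of $U_B$, and so does $x'$. Hence
$f(x')\in\overline B$ for every such $B$.
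\end{proof}

\begin{proof}[Proof of Theorem \ref{gribov}]
Let $X_Z\subseteq L^I$ be the set of points with stabilizer exactly $Z$. It consists
of all points of $L^I$ that have type $t$. It is open in $L^I$, because stabilizers
in a tubular neighbourhood are conjugate to subgroups of $Z$. Two points of $X_Z$ are
conjugate only by elements of $\Nor(Z)$, and this group preserves $X_Z$.
\begin{enumerate}
\item If $\Nor(Z)=Z$, then $X_Z\to\Ab_{=t}/\Gb$ is a continuous bijection. It is the
restriction of the closed map $L^I\to\Ab/\Gb$ to a full preimage, hence a
homeomorphism. Its inverse followed by $\iota$ is a gauge fixing.

\item Let $\nu\in\Nor(Z)\setminus Z$. Each member of a covering gives an open
$\Nor(Z)$-invariant set $U\subseteq X_Z$ and a continuous map
$f:U\to Z\backslash\LG$ with
\begin{equation}\label{neq}
f(x\circ\nu)\ne f(x)\qquad\text{for all }x\in U,
\end{equation}
as follows.
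\begin{itemize}
\item For a gauge fixing $s$ over $W$, let $U$ be the preimage of $W$ in $X_Z$.
Define $f(x):=Zg$, where $\varphi(s([x]))=x\circ g$. This map has a closed graph and
a compact target, so it is continuous. We have $f(x\circ\nu)=Z\nu^{-1}g\ne Zg$.
\item For a tubular neighbourhood, let $f$ be the restriction to $X_Z$ of the
corresponding retraction in $X$. The point $f(x)$ is fixed by $Z$ and has type $t$,
so its stabilizer is $Z$. Hence $f(x\circ\nu)=f(x)\circ\nu\ne f(x)$.
\end{itemize}
Suppose that the covering has fewer than $2^{\aleph_0}$ members. Then the union
$J^*$ of the countable sets given by Lemma \ref{count} has fewer than $2^{\aleph_0}$
elements, so $I\setminus J^*$ is infinite. Choose finitely many elements of $L$ with
centralizer $Z$, e.g.\ a linear basis of the span of $L$. Place them in coordinates
outside $J^*$, and put $\one$ in all others. This gives a point $x\in X_Z$ that
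agrees with $x\circ\nu$ on $J^*$. But $x$ lies in one of the sets $U$, contradicting
\eqref{neq}.
\end{enumerate}
For the generic stratum, $Z$ is the center of $\LG$ and $\Nor(Z)=\LG$.
\end{proof}

\section{Summary and Discussion}
The freeness of the hoop group turns $\Ab$ into the $\Gb$-space induced from the
adjoint action on $\LG^I$. Thus the orbit structure depends neither on the base
manifold nor on the smoothness class of the paths. The basis is obtained by
well-ordering and is not invariant under diffeomorphisms, but none of our criteria
refers to it.

The statement of \cite{F1} that \emph{all} orbits have tubular neighbourhoods holds,
among Lie groups with finitely many components, exactly for those with compact
adjoint group. For a general reductive group it has to be replaced by a condition on
the single orbit. At reductive stabilizers this condition is bilateral closedness,
and for $SL(2,\C)$ and the Lorentz groups the answer is complete.

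For compact groups, the tubular neighbourhood is determined by the type, and it can
be taken of full measure if $\LG$ is connected. The strata are locally products of
Euclidean spaces and coset spaces of compact groups. This takes the place of the
manifold structure known for Sobolev connections. The question raised in \cite{F1},
which strata admit global gauge fixings, is answered by the condition $\Nor(Z)=Z$.

We close with two problems that are not solved here.
\begin{itemize}
\item \emph{Non-reductive stabilizers.} For a general reductive $\LG$ we have no
criterion at these orbits. Theorem \ref{lorentz} and the last case of Example
\ref{ex} show that both answers occur. What is the criterion for $GL(d,\C)$?
\item \emph{Non-reductive structure groups.} By Theorem \ref{groups}, some orbit has
no tubular neighbourhood as soon as $\Ad(\LG)$ is non-compact. Which orbits do have
one, e.g.\ for the Poincar\'e group?
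\end{itemize}

\end{document}
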